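\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lmax}{L_{\max}}
\newcommand{\lmin}{L_{\min}}
\newcommand{\bigO}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\bigOtilde}[1]{\widetilde{\mathcal{O}}\left(#1\right)}

\title{Poly-Streaming Weighted Matching with a Single Lock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ullah, Ferdous, and Pothen showed that $k$ processors reading $k$ edge streams
can find a $(2+\epsilon)$-approximate \emph{maximum weight matching} in one
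pass and $\bigOtilde{\lmax+n}$ time, where $\lmax$ is the length of the longest
stream and $n$ is the number of vertices. Their theorem also gives a trade-off
between space and per-edge processing time. Its proof coordinates $n$ locks and
$k$ stacks.

We give a short, self-contained proof of the whole theorem with one lock and one
stack. A processor is held up only when another one pushes an edge onto the
stack, and there are only $\bigO{n\log n}$ pushes. All the time and space bounds
follow from this count. The same count proves their extension to $r$ groups of
processors with local memories, which makes $\bigOtilde{r\cdot n}$ accesses to
global memory.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A graph that is too large to store is often available as several streams of
edges, and a multicore machine can read these streams simultaneously. The
\emph{poly-streaming model} of Ullah, Ferdous, and Pothen~\cite{ufp} describes
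this setting. Each of $k$ processors reads its own stream, and the processors
cooperate through a memory that is much smaller than the input.

The main result of~\cite{ufp} concerns \emph{maximum weight matching} (MWM).
Write $n$ for the number of vertices, and $\lmax$ and $\lmin$ for the lengths of
the longest and shortest streams. We prove their Theorem~1.1 in the following
form, with the logarithmic factors written out. The machine is the one used in
their proof, a CREW PRAM with locks (see Section~\ref{sec:model}).

\begin{theorem}
\label{thm:main}
Fix $\epsilon>0$. A poly-streaming algorithm can compute a
$(2+\epsilon)$-approximate MWM in a \emph{single pass} and
$\bigO{\lmax+n\log n}$ time. For streams of any lengths, it can be run with
either:
\begin{itemize}
\item $\bigO{k+n\log n}$ space and $\bigO{n\log n}$ per-edge processing time, or
\item $\bigO{k\cdot n\log n}$ space and $\bigO{1}$ per-edge processing time.
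\end{itemize}
With the first option, the amortized per-edge processing time is
$\bigO{\log n}$ whenever $\lmin=\Omega(n)$.
\end{theorem}

The proof in~\cite{ufp}, which is the only earlier one we know of, parallelizes
the stack algorithm of Paz and Schwartzman~\cite{ps} by giving every vertex a
lock and every processor a stack. It uses an acyclic graph of lock requests to
show that the processors make progress. It develops the notions of tight edges
and followers to show that the $k$ stacks can be unwound consistently. The
second option of the theorem has a further subroutine with its own analysis.

Our proof needs none of these. We keep one stack, guard it with one lock, and
let each processor that wants to push an edge try that lock once per round. The
execution is then a run of the sequential algorithm, and the entire analysis of
concurrency is the two-line proof of Lemma~\ref{lem:stalls}. The two options
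differ only in whether a waiting processor keeps reading its stream. We also
include the short analysis of the sequential algorithm, so the proof relies on
no outside result.

The argument extends to non-uniform memory access (NUMA) machines, where it
gives Theorem~4.2 of~\cite{ufp}. It also works on a CREW PRAM that has no locks
at all, at the cost of a factor $\bigO{\log k}$ in some of the bounds.

\paragraph{Organization.}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:uma} gives the
algorithm and proves Theorem~\ref{thm:main}. Section~\ref{sec:numa} treats NUMA
machines, and Section~\ref{sec:conc} concludes. Appendix~\ref{app:nolock}
removes the lock.

\section{The Poly-Streaming Model}
\label{sec:model}

We recall the conventions of~\cite{ufp} that the theorem depends on.

\paragraph{Data Streams.}
The edges of a graph $G=(V,E)$ are split arbitrarily into streams
$E^1,\dots,E^k$, each in arbitrary order. Processor $\ell$ reads $E^\ell$ once.
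Parallel edges are allowed. As in~\cite[Section~3.2]{ufp}, the weights are
normalized so that $1\le w_e\le W$, where $W=n^{\bigO{1}}$.

\paragraph{Processors.}
The processors move in lockstep, and may read a shared cell concurrently but
write it only exclusively. They can use a barrier and exclusive locks. An
attempt to take a lock costs $\bigO{1}$ time, and if several processors try a
free lock together, an arbitrary one of them gets it. Such locks are an addition
to the textbook CREW PRAM. The superstep analysis of~\cite[Section~3.3]{ufp}
makes the same assumption, and there too all $k$ processors may compete for one
lock, for example when $G$ is a star.

\paragraph{Space and Runtime.}
Space is counted in words, and arithmetic on weights has unit cost. The runtime
includes preprocessing, streaming, post-processing, and all waiting. The
notation $\bigOtilde{\cdot}$ suppresses factors polylogarithmic in $n$ and $k$.

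\paragraph{Per-Edge Processing Time.}
This is the longest time from the moment a processor reads an edge until it is
ready to read another. An edge may be stored for later treatment, in which case
it counts toward the space. The \emph{amortized} time is the time that processor
$\ell$ spends on its stream divided by $|E^\ell|$, maximized over $\ell$.

\section{An Algorithm for Uniform Memory Access Cost}
\label{sec:uma}

\subsection{Preliminaries}
\label{subsec:prelim}

Let $\M^*$ be an MWM of $G$, and write $w(A):=\sum_{e\in A}w_e$. We may assume
$\epsilon\le 1$. Put $\delta:=\epsilon/2$.

The algorithm of Paz and Schwartzman~\cite{ps} keeps a stack $S$, initially
empty, and a number $\alpha_u$ for each vertex $u$, initially zero. Call an edge
$e=\{u,v\}$ \emph{covered} if
\[
  w_e\le(1+\delta)(\alpha_u+\alpha_v).
\]
There are two operations.
\begin{itemize}
\item To \emph{push} an uncovered edge $e=\{u,v\}$, put it on $S$ and add its
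\emph{gain} $g_e:=w_e-\alpha_u-\alpha_v>0$ to both $\alpha_u$ and $\alpha_v$.
\item To \emph{unwind} $S$, pop its edges one at a time, and add each to an
initially empty matching $\M$ unless it meets an edge already in $\M$.
\end{itemize}
A push covers the pushed edge. Since the numbers $\alpha_u$ never decrease, a
covered edge stays covered. The sequential algorithm discards each arriving edge
that is covered, pushes each one that is not, and finally unwinds the stack.

\subsection{The Algorithm}
\label{subsec:alg}

Single-pass algorithms for MWM go back to Feigenbaum et al.~\cite{fkmsz}. The
ratio $2+\epsilon$ was reached in~\cite{ps}, and Ghaffari and Wajc~\cite{gw}
simplified the analysis. Assadi, Jiang, and Xiang~\cite{ajx} recently showed
that no single-pass semi-streaming algorithm has a constant ratio below $2$.

Our algorithm tests edges in parallel and performs the rare updates one at a
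time. This pattern is familiar from optimistic concurrency control~\cite{pan},
concurrent sketches~\cite{rinberg}, and the MapReduce matching algorithm of
Harvey, Liaw, and Liu~\cite{hll}. From~\cite{ufp} we take the ideas of testing
an edge before locking, charging waiting time to pushes, and deferring edges. A
shared stack is in fact the first design considered in~\cite[Section~3.2]{ufp}.
It is set aside there because one edge might wait through all the pushes. Our
observation is that the theorem can afford this. The number of pushes bounds the
\emph{total} wait of a processor over its entire stream, and hence also its
backlog if it keeps reading.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.88\textwidth}
\underline{\textbf{One-Lock-MWM}}
\begin{enumerate}
\item One processor initializes $S$, the numbers $\alpha_u$, and the lock. Each
processor $\ell$ creates an empty queue $Q^\ell$.
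\item In lockstep, each processor $\ell$ repeats the following \emph{round}
until its stream has ended and $Q^\ell$ is empty:
\begin{enumerate}
\item Read the next edge of the stream, if there is one, into $Q^\ell$.\\
Under the \emph{non-deferrable strategy}, do this only if $Q^\ell$ is empty.
\item Let $e$ be the first edge of $Q^\ell$. If $e$ is covered, delete it from
$Q^\ell$. Otherwise try the lock once.
\item If the attempt succeeded, push $e$, delete it from $Q^\ell$, and release
the lock.
\end{enumerate}
\item After a barrier, one processor unwinds $S$ and returns $\M$.
\end{enumerate}
\end{minipage}}
\caption{The algorithm. Under the \emph{deferrable strategy}, Step~2(a) reads an
edge whether or not the queue is empty.}
\label{fig:alg}
\end{figure}

The algorithm is shown in Figure~\ref{fig:alg}. It makes one pass, and a round
takes $\bigO{1}$ time. Within a round, only the holder of the lock writes to
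shared data, and it does so after all the tests in Step~2(b). So writes are
exclusive, and an edge is still uncovered when it is pushed.

\subsection{Analyses}
\label{subsec:analyses}

The first two lemmas hold for any sequence of pushes. They are due to Paz and
Schwartzman~\cite{ps}, and our proofs follow Ghaffari and Wajc~\cite{gw}.

\begin{lemma}
\label{lem:pushes}
There are at most
$P:=\left\lceil n\left(2+\log_{1+\delta}(W/\delta)\right)\right\rceil
=\bigO{n\log n}$ pushes.
\end{lemma}

\begin{proof}
When $e=\{u,v\}$ is pushed, it is uncovered, so $g_e>\delta\alpha_u$ and
$g_e>\delta w_e/(1+\delta)\ge\delta/(1+\delta)$. The new value of $\alpha_u$ is
$w_e-\alpha_v\le W$. Thus the first push at $u$ raises $\alpha_u$ above
$\delta/(1+\delta)$, and each later one multiplies it by more than $1+\delta$.
After $i\ge1$ pushes at $u$ we have $\delta(1+\delta)^{i-2}\le\alpha_u\le W$,
so $i\le 2+\log_{1+\delta}(W/\delta)$. Now sum over $u$.
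\end{proof}

\begin{lemma}
\label{lem:approx}
If every edge of $G$ is covered, then unwinding $S$ gives a matching $\M$ with
$w(\M^*)\le(2+\epsilon)\,w(\M)$.
\end{lemma}

\begin{proof}
For a pushed edge $e=\{u,v\}$, let $B(e)$ consist of $e$ and the edges pushed
before it that meet it. Just before $e$ is pushed, $w_e=g_e+\alpha_u+\alpha_v$,
and the gain of every other edge of $B(e)$ has been added to $\alpha_u$ or
$\alpha_v$. Hence $w_e\ge\sum_{f\in B(e)}g_f$. Every pushed edge either belongs
to $\M$ or meets an edge of $\M$ that was pushed later, so it lies in $B(e)$ for
some $e\in\M$. With the final values of $\alpha$, this gives
\[
  w(\M)\ \ge\sum_{f\text{ pushed}}g_f\ =\ \frac12\sum_{u\in V}\alpha_u .
\]
The edges of $\M^*$ are covered and vertex-disjoint, so
$w(\M^*)\le(1+\delta)\sum_{u\in V}\alpha_u\le(2+\epsilon)\,w(\M)$.
\end{proof}

Say that processor $\ell$ \emph{stalls} in a round if it executes the round but
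deletes no edge from $Q^\ell$.

\begin{lemma}
\label{lem:stalls}
Each processor stalls at most $P$ times in the whole execution.
\end{lemma}

\begin{proof}
The lock is free at the start of every round. A processor that stalls has tried
it and failed, so another processor got it and pushed an edge in that round.
Apply Lemma~\ref{lem:pushes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each round of processor $\ell$ either deletes one of its $|E^\ell|$ edges or is
a stall. So it finishes within $|E^\ell|+P$ rounds. Steps~1 and~3 take
$\bigO{n+P}$ time, and the runtime is therefore $\bigO{\lmax+n\log n}$. An edge
is deleted only when it is covered, so Lemma~\ref{lem:approx} gives the
approximation ratio. Apart from the queues, the space is $\bigO{k+n+P}$.

Under the non-deferrable strategy, a queue holds at most one edge, so the space
is $\bigO{k+n\log n}$. An edge leaves its queue within $P+1$ rounds, so the
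per-edge time is $\bigO{n\log n}$. The amortized time is $\bigO{1+P/\lmin}$,
which is $\bigO{\log n}$ when $\lmin=\Omega(n)$.

Under the deferrable strategy, a processor reads an edge in every round until
its stream ends, so the per-edge time is $\bigO{1}$. A round adds at most one
edge to its queue, and deletes one unless it is a stall. Hence the queue never
holds more than $P+1$ edges, and the space is $\bigO{k\cdot n\log n}$.
\end{proof}

\begin{remark}
The approximation ratio does not depend on lockstep execution, provided that the
holder of the lock repeats the test before pushing and discards its edge if it
has become covered. Pushes are then valid under any schedule. Discards are also
safe, because an outdated value of $\alpha_u$ is at most the current one.
\end{remark}

\section{An Algorithm for Non-Uniform Memory Access Costs}
\label{sec:numa}

Now suppose that the processors form $r$ groups, each with a local memory, and
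that accesses to the global memory are to be kept few. As
in~\cite[Section~4]{ufp}, each group tests edges against a local copy of
$\alpha$ and reaches the global memory through a delegate. With a single stack,
a group can keep its copy up to date by replaying the stack from the bottom.
This use of a shared log comes from Herlihy's universal
construction~\cite{herlihy} and the node replication method of Calciu et
al.~\cite{nr}.

The global memory holds a lock and the stack, stored as an array $S[1..t]$
together with its height $t$. Group $j$ holds its processors' queues, a lock, a
vector $\alpha^j$, and a counter $t_j$. Initially $t$, $t_j$, and $\alpha^j$ are
zero. Figure~\ref{fig:numa} gives the new round. For the final barrier, each
group synchronizes locally and then sends one representative.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.88\textwidth}
\underline{\textbf{Group-Round}} (for processor $\ell$ in group $j$)
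\begin{enumerate}
\item[(a)] Read into $Q^\ell$ as in Figure~\ref{fig:alg}.
\item[(b)] Let $e$ be the first edge of $Q^\ell$. If $e$ is covered under
$\alpha^j$, delete it. Otherwise try the group's lock once. The processor that
gets this lock is the group's \emph{delegate}, and only it performs (c) and (d).
\item[(c)] If $t_j=t$, try the global lock once. On success, increment $t$, set
$S[t]\leftarrow e$, delete $e$ from $Q^\ell$, and release the global lock.
\item[(d)] Increment $t_j$, update $\alpha^j$ as for a push of $S[t_j]$, and
release the group's lock.
\end{enumerate}
\end{minipage}}
\caption{The round that replaces Steps~2(a)--(c) on a NUMA machine.}
\label{fig:numa}
\end{figure}

\begin{theorem}
\label{thm:numa}
With $r$ groups of processors, the guarantees of Theorem~\ref{thm:main} hold
with $\bigO{r\cdot n}$ additional space and a total of $\bigO{r\cdot n\log n}$
accesses to global memory.
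\end{theorem}

\begin{proof}
We claim that between rounds $S[1..t]$ is a valid sequence of pushes,
$t_j\le t$, and $\alpha^j$ is the vector produced by the first $t_j$ of these
pushes. This holds initially. A delegate that gets the global lock has $t_j=t$,
so its edge is uncovered after all the earlier pushes and may be pushed next.
After~(c), every delegate has $t_j<t$: either this was true already, or it tried
the global lock and some delegate incremented $t$. So~(d) replays an existing
entry, and the claim is preserved.

It follows that $t_j\le t\le P$. Each round in which group $j$ has a delegate
increments $t_j$, so there are at most $P$ such rounds. A processor of the group
can stall only in these rounds, which proves the bound of
Lemma~\ref{lem:stalls}. An edge covered under $\alpha^j$ is also covered after
all the pushes, so Lemma~\ref{lem:approx} applies. The proof of
Theorem~\ref{thm:main} now goes through with $\bigO{r\cdot n}$ more space for
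the vectors $\alpha^j$, which the groups initialize in parallel.

Only delegates touch the global memory during a round, $\bigO{1}$ times each,
for a total of $\bigO{rP}$ accesses. Initialization, the barrier, and unwinding
add $\bigO{r+n+P}$.
\end{proof}

Since $r\le k$, the two space bounds are $\bigOtilde{k+r\cdot n}$ and
$\bigOtilde{k\cdot n}$, as in Theorem~4.2 of~\cite{ufp}.

\section{Conclusion}
\label{sec:conc}

The worst-case guarantees of~\cite{ufp} follow from one property of the
sequential algorithm: it changes its state only $\bigO{n\log n}$ times.
Lemma~\ref{lem:stalls} uses nothing else about matchings, so it may be useful
for other streaming algorithms with few state changes, such as those studied
in~\cite{jwz}.

Our simplification concerns the proof, and we make no claim about speed in
practice. The finer locking of~\cite{ufp} lets disjoint edges be pushed and
popped at the same time, which can matter on real machines even though the
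theorem does not require it.

\appendix

\section{Removing the Lock}
\label{app:nolock}

This appendix is not needed for Theorems~\ref{thm:main} and~\ref{thm:numa}. It
shows how little of Theorem~\ref{thm:main} depends on unit-cost locks.

\begin{proposition}
\label{prop:nolock}
On a CREW PRAM with neither locks nor a barrier, Theorem~\ref{thm:main} holds
with runtime $\bigO{\lmax+b\cdot n\log n}$, where $b:=\lceil\log_2 2k\rceil$.
The $\bigO{1}$ per-edge time of the second option is unchanged. The space bounds
and the other per-edge bounds grow by a factor $\bigO{b}$.
\end{proposition}

\begin{proof}
A binary tournament selects one of any nonempty set of competing processors in
$\bigO{b}$ steps, using $\bigO{k}$ cells and exclusive writes. It can also
report whether all processors have finished. Run one tournament per round in
place of the lock and the barrier, and lengthen the rounds to $\Theta(b)$ steps.

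In Step~2(a), read a block of $b$ edges, or the rest of the stream if it is
shorter. In Step~2(b), delete covered edges from the front of the queue until
$b$ have been deleted, the queue is empty, or an uncovered edge appears. In the
last case, compete with that edge. The winner pushes its edge and deletes it. As
before, pushes are valid and only covered edges are deleted. A processor
competes in at most $P$ rounds, since each such round contains a push. In every
other round it deletes $b$ edges or empties its queue.

Under the non-deferrable strategy, a queue holds at most $b$ edges, and a round
without competing empties it. So a block is cleared within $P+1$ rounds, and
processor $\ell$ finishes within $\lceil|E^\ell|/b\rceil+P$ rounds.

Under the deferrable strategy, a queue grows only over rounds in which its
processor competes, so it holds at most $bP$ edges between rounds. The stream is
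read in $\lceil|E^\ell|/b\rceil$ rounds, and at most $2P$ more rounds empty the
queue. To accept an edge every $\bigO{1}$ steps, spread the reading of each
block evenly over the preceding round, using $b$ extra cells per processor.

In both cases processor $\ell$ finishes in $\bigO{|E^\ell|+bP}$ time, and the
stated bounds follow.
\end{proof}

Thus, without locks, every $\bigOtilde{\cdot}$ bound of~\cite[Theorem~1.1]{ufp}
is retained, as is the $\bigO{1}$ per-edge time. The amortized bound for
$\lmin=\Omega(n)$ becomes $\bigO{\log n\cdot\log 2k}$.

\end{document}
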